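\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ed{{\rm d}}
\def\e{{\rm e}}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\Ecal{\mathcal{E}}
\def\Lcal{\mathcal{L}}
\def\lf{\mathfrak{l}}
\def\p{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Monge--Amp\`ere systems with $S_1=0$]
{Normal forms for Monge--Amp\`ere systems with $S_1=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic Monge--Amp\`ere system carries two invariant tensors $S_1$ and
$S_2$. Hu showed that the real analytic systems with $S_1=0$ depend on $2$
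functions of $3$ variables, and he classified those of cohomogeneity at most
one. We determine all smooth systems with $S_1=0$ and $S_2\ne0$ by an explicit
local formula, in which the two functions appear as free coefficients, and we
find all equivalences between them. We also extend the classification to
cohomogeneity two, at generic points, where five new families occur. The normal
form has an elliptic counterpart.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Monge--Amp\`ere equation for a function $z(x,y)$ is an equation
\[
 A(z_{xx}z_{yy}-z_{xy}^2)+Bz_{xx}+2Cz_{xy}+Dz_{yy}+E=0
\]
whose coefficients depend on the $1$-jet of $z$. Its solutions are integral
surfaces of an ideal $\Ecal=\langle\theta,\ed\theta,\Psi\rangle$ on a
$5$-manifold $M$, where $\theta$ is a contact form and $\Psi$ is a $2$-form.
Two such \emph{Monge--Amp\`ere systems} are \emph{equivalent} if a
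diffeomorphism carries one ideal to the other. For the classification problem in
general we refer to \cite{LRC,KLR}, and for generic hyperbolic systems to
\cite{MVY}.

Bryant--Griffiths--Grossman \cite[Section 2.1]{BGG} attached two tensors
$S_1,S_2$ to a hyperbolic system. The Euler--Lagrange systems are those with
$S_2=0$, and both tensors vanish only for the wave equation. The class $S_1=0$,
$S_2\ne0$ was studied by Hu \cite{Hu} in the real analytic category. He proved
that $S_2$ has rank one, found two relative invariants $Q_1,Q_2$, and
distinguished three cases:
\[
 \text{I: } Q_1=Q_2=0;\qquad \text{II: } Q_1\ne0,\ Q_2=0;\qquad
 \text{III: } Q_1Q_2\ne0.
\]
His main theorem says that these depend, respectively, on $1$ function of $2$
variables, $1$ function of $3$ variables, and $2$ functions of $3$ variables.
In Case I he found the underlying PDEs, which are linear. In Cases II and III
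the counts come from computer-assisted Cartan--K\"ahler analysis, which does not
exhibit the equations. He also showed that these two cases have cohomogeneity at
least two.

Our first result replaces the counts by a formula (see Theorem~\ref{NormalForm}
and Proposition~\ref{Cases}). Unless stated otherwise, all objects in this
article are $C^\infty$.
\begin{quote}
\textbf{Theorem A.} \emph{A hyperbolic Monge--Amp\`ere system satisfies $S_1=0$
and $S_2\ne0$ if and only if it is locally equivalent to an equation
\begin{equation}\label{PDE}
 \p_x\big(t-f(x,y,s)\big)+(\p_y+x)\big(s-g(x,y,t)\big)=0,
\end{equation}
where $\p_x,\p_y$ are total derivatives and $s,t$ are defined by
\begin{equation}\label{st}
 z_x=s+g(x,y,t),\qquad z_y+xz=t+f(x,y,s).
\end{equation}
Here $f,g$ are arbitrary functions with $f_sg_t\ne1$. Up to local equivalence,
Case II consists exactly of the equations}
\begin{equation}\label{PDEII}
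 z_{xy}+xz_x+\tfrac12z=\p_x\big(f(x,y,z_x)\big),\qquad f_{ss}\ne0.
\end{equation}
\end{quote}
The same proof gives all elliptic systems with $S_1=0$ and $S_2\neq0$; see
\eqref{PDEell}.

The geometry behind \eqref{PDE} is a surface $\Sigma$, a $1$-form $\alpha$ with
$\ed\alpha\ne0$, and two curves in each cotangent plane of $\Sigma$. We call
this a \emph{datum}. The invariants $Q_1,Q_2$ vanish exactly where the
curvatures of the two curves do. Our second result says how much of the datum is
determined by the system (see Theorem~\ref{Equiv}). Write $D=\ed+\alpha\w$.
\begin{quote}
\textbf{Theorem B.} \emph{Two germs of data define equivalent systems if and
only if they are related by a change of coordinates, a gauge transformation,
possibly an interchange of the curves, and a translation of the two curves by
\[
 \beta\qquad\text{and}\qquad 2D\Big(\frac{D\beta}{\ed\alpha}\Big)-\beta,
\]
respectively, where $\beta$ is an arbitrary $1$-form on $\Sigma$.}
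\end{quote}
These operations involve only functions of two variables, which explains the
counts in \cite{Hu} for Cases II and III.

Our third result concerns the Lie algebra $\lf$ of infinitesimal symmetries and
its evaluations $\lf_p\subset T_pM$ (see Theorem~\ref{SymThm}).
\begin{quote}
\textbf{Theorem C.} \emph{In each of Cases II and III, the least possible
cohomogeneity is exactly two. Near every point of a dense open set, a system of
cohomogeneity two in these cases belongs to one of the five families
\eqref{Models}, and all members of these families have cohomogeneity two. For a
connected real analytic system in these cases, the algebra of analytic
infinitesimal symmetries has dimension at most $3$.}
\end{quote}
The lower bound on the cohomogeneity is due to Hu for analytic systems. Since
all systems in Case I have cohomogeneity at most two
\cite[Proposition 7.2]{Hu}, Theorem C extends his classification from
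cohomogeneity one to cohomogeneity two, at generic points.

The surface $\Sigma$ and its area form were found for Case I in
\cite[Section 4.1]{Hu}. Our splitting into two curves is a fibrewise analogue of
the classical representation of indefinite improper affine spheres by two plane
curves (see \cite{Blaschke}). The proofs use neither Cartan--K\"ahler theory nor
computer algebra.

\section{Adapted forms and the tensors $S_1$, $S_2$}

We first restate the normalization of \cite{BGG} in terms of $2$-forms, so that
it covers elliptic systems as well. Below, $\theta$ and $\alpha$ are real
$1$-forms. The $2$-forms $\Omega_\pm$ are real in the hyperbolic case. In the
elliptic case they are complex conjugate, and $\Ecal$ is complexified. We put
\[
 D=\ed+\alpha\w,\qquad F=\ed\alpha,\qquad
 \Omega=\Omega_++\Omega_-,\qquad \Psi=\Omega_+-\Omega_-,
\]
so that $D^2=F\w$.

\begin{definition}\label{Adapted}
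The forms $(\theta,\Omega_+,\Omega_-,\alpha)$ are \emph{adapted} to
$(M,\Ecal)$ if
\begin{enumerate}[\quad(a)]
\item $\theta,\Omega_+,\Omega_-$ generate $\Ecal$ algebraically,
 $\Omega_\pm^2=0$, and $\theta\w\Omega_+\w\Omega_-\ne0$;
\item $D\theta=\Omega$;
\item $\theta\w D\Omega_\pm=0$;
\item $\Omega_\mp\w D\Omega_\pm=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Unique}
Adapted forms exist locally. They are unique up to interchanging $\Omega_+$ with
$\Omega_-$ and up to the gauge transformations
\[
 (\theta,\Omega_\pm,\alpha)\mapsto
 (\lambda\theta,\ \lambda\Omega_\pm,\ \alpha-\ed\lambda/\lambda),
 \qquad\lambda\ne0.
\]
\end{lemma}

\begin{proof}
Gauge transformations preserve (a)--(d), so we may fix $\theta$. Modulo
$\theta$, the pencil of $2$-forms in $\Ecal$ contains exactly two lines of
decomposable forms. Decomposing $\ed\theta$ along them gives a solution
$\Omega_+=\omega^1\w\omega^2$, $\Omega_-=\omega^3\w\omega^4$ of (a) and (b). Up
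to the interchange, the other solutions are
\[
 \tilde\Omega_\pm=\Omega_\pm+\nu_\pm\w\theta,\qquad
 \tilde\alpha=\alpha+\nu_++\nu_-+c\,\theta,
\]
with $\nu_+$ in the span of $\omega^1,\omega^2$ and $\nu_-$ in the span of
$\omega^3,\omega^4$. We have
\[
 \tilde D\tilde\Omega_+\equiv
 D\Omega_++\nu_-\w\Omega_+-\nu_+\w\Omega_-\mod\theta,
\]
and exactly one choice of $\nu_\pm$ makes this vanish. Since
$D\Omega=\theta\w F$, condition (c) then holds for both signs.

Now (a)--(c) give $\ed(\theta\w\Psi)=-2\alpha\w\theta\w\Psi$. Differentiating,
we get $D\Omega\w\Psi=\theta\w F\w\Psi=0$. As $\Omega_\pm\w D\Omega_\pm=0$ by
(a), the two $5$-forms in (d) are equal. Adding $c\,\theta$ to $\alpha$ adds
$c\,\theta\w\Omega_+\w\Omega_-$ to both, so (d) determines $c$. In the elliptic
case, uniqueness shows that the resulting $\alpha$ is real and that
$\Omega_-=\overline{\Omega_+}$.
\end{proof}

Let $T$ be the vector field with $\theta(T)=1$ and $\iota_T\Omega_\pm=0$. By
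(c), there are unique $2$-forms $\sigma_1,\sigma_2$ such that
\begin{equation}\label{sigma}
 D\Omega_\pm=\theta\w(\sigma_2\pm\sigma_1),\qquad\iota_T\sigma_i=0.
\end{equation}
To compare these with $S_1,S_2$, write $\omega^{ij}=\omega^i\w\omega^j$. The
structure equations of \cite{BGG} for a hyperbolic system (see
\cite[Theorem 2.3]{Hu}) are
\[
 \ed\omega^0=-\phi_0\w\omega^0+\omega^{12}+\omega^{34},\qquad
 \ed\omega^i=-\phi^i_j\w\omega^j+\omega^0\w\tau^i\quad(1\le i,j\le4).
\]
Here $(\phi^i_j)$ consists of two diagonal $2\times2$ blocks, each of trace
$\phi_0$, and
\begin{align*}
 \tau^1&=(V_1+V_5)\omega^3+(V_2+V_6)\omega^4,&
 \tau^3&=(V_8-V_4)\omega^1+(V_2-V_6)\omega^2,\\
 \tau^2&=(V_3+V_7)\omega^3+(V_4+V_8)\omega^4,&
 \tau^4&=(V_3-V_7)\omega^1+(V_5-V_1)\omega^2.
\end{align*}
The components of $S_1$ are $V_1,\dots,V_4$, and those of $S_2$ are
$V_5,\dots,V_8$. Differentiating $\omega^{12}$ and $\omega^{34}$ shows that
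$(\omega^0,\omega^{12},\omega^{34},\phi_0)$ is adapted, with
\begin{align*}
 \sigma_1&=V_3\omega^{13}+V_4\omega^{14}-V_1\omega^{23}-V_2\omega^{24},\\
 \sigma_2&=V_7\omega^{13}+V_8\omega^{14}-V_5\omega^{23}-V_6\omega^{24}.
\end{align*}
Thus $S_i=0$ if and only if $\sigma_i=0$. For elliptic systems we take this as
the meaning of $S_i=0$. In both cases,
\[
 S_1=0\iff D\Psi=0.
\]

\section{The $S_1=0$ case and its integration}

For analytic hyperbolic systems, the identity $F\w F=0$ below is
\cite[Theorem A]{Hu}, where it is proved by a machine computation.

\begin{prop}\label{Degenerate}
If $S_1=0$, then $F=2\sigma_2$, $F\w\Omega_\pm=0$ and $F\w F=0$.
\end{prop}

\begin{proof}
We have $F\w\Psi=D^2\Psi=0$, hence $(\iota_TF)\w\Psi=0$. Since $\Psi$ has rank
four, $\iota_TF=0$. Comparing $D\Omega=\theta\w F$ with \eqref{sigma} gives
$F=2\sigma_2$. Choose a gauge in which $\alpha(T)=0$. By Cartan's formula,
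\[
 \Lcal_T\Psi=0,\qquad\Lcal_T\Omega=F,\qquad\Lcal_TF=0.
\]
Applying $\Lcal_T$ to $\Omega^2=-\Psi^2$ gives $F\w\Omega=0$, and applying it
again gives $F\w F=0$.
\end{proof}

\begin{definition}
A \emph{datum} on a surface $\Sigma$ with coordinates $(x,y)$ consists of a
$1$-form $\alpha$ with $F=\ed\alpha$ nowhere zero, and two families of $1$-forms
$\xi_+(x,y,s)$, $\xi_-(x,y,t)$ on $\Sigma$ such that
\[
 \xi_+'\w\xi_-'\ne0.
\]
Primes on $\xi_\pm$ denote derivatives in the parameters $s,t$. The
\emph{associated system}, on a domain with coordinates $(x,y,z,s,t)$, is
generated by
\begin{equation}\label{Model}
 \theta=Dz-\xi_+-\xi_-,\qquad\Omega_\pm=\tfrac12zF-D\xi_\pm.
\end{equation}
We write $C_\pm\subset T^*\Sigma$ for the hypersurface swept out by $\xi_\pm$.
Its fibres over $\Sigma$ are plane curves.
\end{definition}

\begin{theorem}\label{NormalForm}
The system associated to a datum is hyperbolic, with $S_1=0$ and $S_2\ne0$, and
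$(\theta,\Omega_\pm,\alpha)$ is adapted. Conversely, every hyperbolic system
with $S_1=0$ and $S_2\ne0$ is, near each point, associated to a datum
\begin{equation}\label{fg}
 \alpha=x\,\ed y,\qquad\xi_+=s\,\ed x+f(x,y,s)\,\ed y,\qquad
 \xi_-=g(x,y,t)\,\ed x+t\,\ed y.
\end{equation}
The corresponding PDE is \eqref{PDE}--\eqref{st}.

The elliptic systems with $S_1=0$ and $S_2\ne0$ are, locally and up to
equivalence, exactly those of the equations
\begin{equation}\label{PDEell}
 \p_x\im f=(\p_y+x)\im w,\qquad\text{where}\quad z_x=\re w,\quad z_y+xz=\re f.
\end{equation}
Here $f(x,y,w)$ is smooth, holomorphic in $w\in\mathbb C$, and $\im f_w\ne0$.
\end{theorem}

\begin{proof}
Call a $1$-form \emph{horizontal} if it is a combination of $\ed x$ and $\ed y$.
In \eqref{Model}, the forms $\Omega_+$ and $\Omega_-$ differ from
$-\ed s\w\xi_+'$ and $-\ed t\w\xi_-'$ by multiples of $F$. This gives
condition (a) of Definition~\ref{Adapted} and $F\w\Omega_\pm=0$. Condition (b)
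follows from $D^2z=zF$. As $\xi_\pm$ and $\alpha$ are horizontal,
\[
 D\Omega_\pm=\tfrac12\ed z\w F=\tfrac12\theta\w F.
\]
So (c) and (d) hold, $S_1=0$, and $S_2\ne0$. The same computation applies to
\begin{equation}\label{xiell}
 \alpha=x\,\ed y,\qquad\xi_+=\tfrac12(w\,\ed x+f\,\ed y),\qquad
 \xi_-=\overline{\xi_+},
\end{equation}
with $w,\bar w$ in place of $s,t$, and gives an elliptic system.

For the converse, take adapted forms for a system of either type.

\emph{Step 1: the contact form.}
By Proposition~\ref{Degenerate}, $F$ is a closed $2$-form of constant rank two.
Hence $F=\ed x\w\ed y$ for some functions $x,y$, and in a suitable gauge
$\alpha=x\,\ed y$. Then
\[
 F\w\ed\theta=F\w(\Omega-\alpha\w\theta)=0,
\]
so $\theta$ is closed on the fibres of $(x,y)$. By the Poincar\'e lemma with
parameters, $\theta=Dz-\zeta$ for a function $z$ and a horizontal form $\zeta$.
It follows that $\Omega=zF-D\zeta$.

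\emph{Step 2: a potential for $\Psi$.}
Since $F\w\Psi=0$, we can write $\Psi=\mu_1\w\ed x+\mu_2\w\ed y$. Wedging
$D\Psi=0$ with $\ed y$ and with $\ed x$ gives $\ed\mu_i\w F=0$. So each $\mu_i$
is exact modulo $\ed x,\ed y$, and
\[
 \Psi=-D\chi+cF
\]
for a horizontal form $\chi$ and a function $c$. Applying $D$ gives
$\ed c\w F=0$, that is, $c=c(x,y)$. If $c_1(x,y)$ satisfies $\p_xc_1=c$, then
$cF=D(c_1\ed y)$. Absorbing this term into $\chi$, we get $\Psi=-D\chi$. In the
elliptic case $\Psi$ is imaginary, and we take $\chi$ imaginary. Now
\eqref{Model} holds with
\[
 \xi_\pm=\tfrac12(\zeta\pm\chi)=a_\pm\ed x+b_\pm\ed y,
\]
where $a_\pm,b_\pm$ are functions on $M$.

\emph{Step 3: the two curves.}
From \eqref{Model},
\[
 \Omega_\pm^2=-2\,\ed a_\pm\w\ed b_\pm\w F,\qquad
 \theta\w\Omega_+\w\Omega_-=-\ed z\w(\ed a_+\w\ed b_-+\ed a_-\w\ed b_+)\w F.
\]
By (a), the first expression vanishes and the second does not. In the hyperbolic
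case we may therefore assume, after an interchange, that $x,y,z$, $s=a_+$ and
$t=b_-$ are coordinates. Then $\Omega_\pm^2=0$ says that $b_+=f(x,y,s)$ and
$a_-=g(x,y,t)$, and the nonvanishing says that $f_sg_t\ne1$. This is \eqref{fg}.

In the elliptic case $a_-=\bar a_+$ and $b_-=\bar b_+$. The same two conditions
give $\ed a_+\w F\ne0$, then $\ed b_+\equiv\tau\,\ed a_+$ modulo $\ed x,\ed y$
for some function $\tau$, and finally
\[
 (\tau-\bar\tau)\,\ed z\w\ed a_+\w\ed\bar a_+\w F\ne0.
\]
So $x,y,z$ and $w=2a_+$ are coordinates, and $2b_+=f(x,y,w)$ is holomorphic in
$w$, with $f_w=\tau\notin\R$. This is \eqref{xiell}.

On a surface parametrized by $(x,y)$, and for $\alpha=x\,\ed y$, we have
\begin{equation}\label{Dcoord}
 D(a\,\ed x+b\,\ed y)=(\p_xb-\p_ya-xa)F.
\end{equation}
Hence the equations $\theta=0$ and $D(\xi_+-\xi_-)=0$ are the stated PDEs.
\end{proof}

From now on all systems are hyperbolic.

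\section{Equivalence of data}

For a $1$-form $\beta$ on $\Sigma$, define a function $h_\beta$ and a $1$-form
$R\beta$ by
\[
 D\beta=\tfrac12h_\beta F,\qquad R\beta=Dh_\beta-\beta.
\]
Then $D(R\beta)=h_\beta F-D\beta=D\beta$. Thus $h_{R\beta}=h_\beta$, and $R$ is
an involution. The following operations on a datum induce equivalences of the
systems \eqref{Model}:
\begin{enumerate}[\quad(i)]
\item diffeomorphisms of $\Sigma$, and changes of parameter
 $s\mapsto\tilde s(x,y,s)$, $t\mapsto\tilde t(x,y,t)$;
\item \emph{gauge transformations}
 $(z,\xi_\pm,\alpha)\mapsto
 (\lambda z,\lambda\xi_\pm,\alpha-\ed\lambda/\lambda)$, where
 $\lambda(x,y)\ne0$;
\item the interchange of $\xi_+$ and $\xi_-$;
\item \emph{shifts}
 $(z,\xi_+,\xi_-)\mapsto(z+h_\beta,\ \xi_++\beta,\ \xi_-+R\beta)$.
\end{enumerate}
Indeed, a shift leaves $\theta$ and $\Omega_\pm$ unchanged.

\begin{theorem}\label{Equiv}
Every germ of an equivalence between systems associated to data is a composition
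of the operations {\rm(i)--(iv)}.
\end{theorem}

\begin{proof}
Pull back the objects of the second system by the equivalence, and mark them
with tildes. By Lemma~\ref{Unique}, after (iii) if necessary,
\[
 (\tilde\theta,\tilde\Omega_\pm,\tilde\alpha)
 =(\lambda\theta,\lambda\Omega_\pm,\alpha-\ed\lambda/\lambda).
\]
In particular $\tilde F=F$. The kernel of $F$ is the tangent bundle of the
fibres of $M\to\Sigma$, so the equivalence covers a diffeomorphism of the
surfaces. By (i) we may take it to be the identity. Then $\ed\lambda$ is
horizontal, so $\lambda=\lambda(x,y)$, and by (ii) we may take $\lambda=1$.

Put $h=\tilde z-z$ and $\beta_\pm=\tilde\xi_\pm-\xi_\pm$. By \eqref{Model},
\begin{equation}\label{hbeta}
 Dh=\beta_++\beta_-,\qquad D\beta_\pm=\tfrac12hF.
\end{equation}
As $\beta_\pm$ are horizontal, the first equation shows that $h=h(x,y)$. Wedging
the second with $\ed x$ and with $\ed y$ shows that the coefficients of
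$\beta_\pm$ depend only on $(x,y)$. Hence $h=h_{\beta_+}$ and
$\beta_-=R\beta_+$. What remains is therefore a shift followed by a change of
parameters.
\end{proof}

\section{Cases I, II and III}

In the coframes of \cite[Theorem 3.3]{Hu} one has $\sigma_2=\omega^{13}$, and
the relative invariants are given by
\[
 \ed\omega^1\equiv Q_1\,\omega^{23}\mod\omega^1,\qquad
 \ed\omega^3\equiv Q_2\,\omega^{41}\mod\omega^3.
\]
Thus $Q_1$ is the obstruction to integrability of the common factor of $F$ and
$\Omega_+$, and $Q_2$ is the same for $F$ and $\Omega_-$. This description
applies equally to smooth systems. We call $C_\pm$ \emph{curved} if
$\xi_\pm'\w\xi_\pm''$ is nowhere zero.

\begin{prop}\label{Cases}
The invariants $Q_1$ and $Q_2$ vanish exactly where $\xi_+'\w\xi_+''$ and
$\xi_-'\w\xi_-''$ vanish, respectively. In the normal form \eqref{fg}, these are
the zeros of $f_{ss}$ and $g_{tt}$. The systems in Case II are, up to local
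equivalence, exactly the equations \eqref{PDEII}.
\end{prop}

\begin{proof}
The common factor of $F$ and $\Omega_+$ is $\xi_+'$, and
$\xi_+'\w\ed\xi_+'=-\ed s\w\xi_+'\w\xi_+''$. The same holds for $\xi_-$. This
proves the first two statements.

In Case II the fibres of $C_-$ are straight lines. Their directions form a line
subbundle of $T^*\Sigma$, which is locally spanned by some $\ed y$. Choose $x$
with $F=\ed x\w\ed y$, and a gauge with $\alpha=x\,\ed y$. Then
$\xi_-=t\,\ed y+\gamma$ for a suitable parameter $t$ and a $1$-form $\gamma$ on
$\Sigma$. The shift by $\beta=-R\gamma$ removes $\gamma$. Since
$\xi_+'\w\ed y\ne0$, we arrive at \eqref{fg} with $g=0$. Now $s=z_x$ and
$t=z_y+xz-f$, and \eqref{PDE} becomes \eqref{PDEII}. Conversely, \eqref{PDEII}
comes from \eqref{fg} with $g=0$ and $f_{ss}\ne0$, so it lies in Case II.
\end{proof}

\section{Symmetry in Cases II and III}

A system has \emph{cohomogeneity $k$} if the infinitesimal symmetries of all
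sufficiently small open sets span subspaces of codimension $k$ in the tangent
spaces. We consider the following five families of data. In each row, $r$ stands
for $s$ in $\xi_+$ and for $t$ in $\xi_-$, and
$a_\pm,b_\pm,\mu,\ell_0,\ell_1$ are real constants.
\begin{equation}\label{Models}
\renewcommand\arraystretch{1.5}
\begin{array}{c|l|l|l}
 &\eta&\xi_\pm&\text{conditions}\\\hline
 1&\text{see below}
  &\re\big((a_\pm+ib_\pm)\e^{(\mu+i)r}\eta\big)&\mu\ne0\\
 2&\ed x-\frac{x^2}{2\mu}\ed y
  &a_\pm\e^{(\mu+1)r}\eta+b_\pm\e^{(\mu-1)r}\ed y&0<\mu\ne1,\ a_+b_+\ne0\\
 3&\ed x-\frac{x^2}{2}\ed y
  &a_\pm\e^{2r}\eta+(b_\pm\pm r)\,\ed y&a_+\ne0\\
 4&\ed x/x
  &(r+1\mp1)\,\eta+(\frac12r^2+b_\pm)\,x\,\ed y&x\ne0\\
 5&\ed x-\ell_1x\,\ed y
  &\e^r\big(a_\pm\eta+(b_\pm+\ell_0a_\pm r)\,\ed y\big)&\ell_0a_+\ne0
\end{array}
\end{equation}
In family 1, $\eta$ is a complex $1$-form such that $|\eta|^2$ is a metric of
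constant curvature $\pm1$, and $\alpha=\mu\psi$, where the real form $\psi$ is
defined by $\ed\eta=i\psi\w\eta$. In families 2--5, $\alpha=x\,\ed y$. We always
restrict to the open set where $\xi_+'\w\xi_-'\ne0$. Different values of the
constants may give equivalent systems.

In every row $C_+$ is curved. Case II occurs in family 2 when $a_-b_-=0$, and in
families 3 and 5 when $a_-=0$. All other members lie in Case III.

\begin{theorem}\label{SymThm}
Let $(M,\Ecal)$ be a hyperbolic system with $S_1=0$, $S_2\ne0$ and
$(Q_1,Q_2)\ne(0,0)$ at every point, and let $\lf$ be a Lie algebra of
infinitesimal symmetries.
\begin{enumerate}[\rm\quad(a)]
\item $\dim\lf_p\le3$ for all $p\in M$. If $M$ is connected and the system and
 the elements of $\lf$ are real analytic, then $\dim\lf\le3$.
\item If $\dim\lf_p=3$ for all $p$, then near each point of a dense open set the
 system is equivalent to one associated to a datum in \eqref{Models}.
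\item All systems associated to the data \eqref{Models} have cohomogeneity two.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. By \emph{shrinking} we mean
replacing $M$ by a nonempty coordinate box inside it, not necessarily containing
a prescribed point, and replacing $\lf$ by its restriction. After shrinking, the
system is associated to a datum with $C_+$ curved.

\subsection{Infinitesimal symmetries}

\begin{lemma}\label{Inf}
A vector field $X$ is an infinitesimal symmetry of \eqref{Model} if and only if
it projects to a vector field $\bar X$ on $\Sigma$, and there are a function $u$
and a $1$-form $\beta$ on $\Sigma$ such that, with $\delta=\Lcal_X-u$,
\begin{equation}\label{InfEq}
 \Lcal_{\bar X}\alpha=-\ed u,\qquad\delta z=h_\beta,\qquad
 \delta\xi_+=\beta,\qquad\delta\xi_-=R\beta.
\end{equation}
If $C_+$ is curved, then $\bar X=0$ implies $X=0$.
\end{lemma}

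\begin{proof}
By Lemma~\ref{Unique}, $X$ is a symmetry if and only if
$\delta\theta=\delta\Omega_\pm=0$ and $\Lcal_X\alpha=-\ed u$ for some function
$u$ on $M$. The last equation implies that $X$ preserves $F$, hence is
projectable, and that $u=u(x,y)$. It also gives $\delta D=D\delta$. So the other
equations are \eqref{hbeta} for $h=\delta z$ and $\beta_\pm=\delta\xi_\pm$, and
we conclude as in Theorem~\ref{Equiv}.

If $\bar X=0$, then $u\xi_++\beta=(Xs)\xi_+'$, so
$(u\xi_++\beta)\w\xi_+'=0$. Differentiating in $s$ gives
$(u\xi_++\beta)\w\xi_+''=0$. If $C_+$ is curved, then $u\xi_++\beta=0$, so $u=0$
and $\beta=0$. Now \eqref{InfEq} gives $X=0$.
\end{proof}

We write $u_X,\beta_X,\delta_X$ when the dependence on $X$ matters. They satisfy
\begin{equation}\label{Cocycle}
 u_{[X,Y]}=\bar Xu_Y-\bar Yu_X,\qquad
 \beta_{[X,Y]}=\delta_X\beta_Y-\delta_Y\beta_X.
\end{equation}
Let $\vartheta$ be the canonical $1$-form of $T^*\Sigma$. Let $X_+$ and $X_-$ be
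the lifts of $\bar X$ to $T^*\Sigma$ determined by
\[
 (\Lcal_{X_+}-u)\vartheta=\beta,\qquad(\Lcal_{X_-}-u)\vartheta=R\beta.
\]
These define two actions of $\lf$ on $T^*\Sigma$, and $X_\pm$ is tangent to
$C_\pm$ by \eqref{InfEq}.

Suppose that $\lf$ preserves a line subbundle of $T^*\Sigma$. Choose coordinates
and a gauge in which it is spanned by $\ed y$ and $\alpha=x\,\ed y$. The first
equation of \eqref{InfEq} then says that $u=u(y)$ and
\begin{equation}\label{uv}
 \bar X=v\,\p_y-(xv'+u')\,\p_x,\qquad v=v(y).
\end{equation}
Consequently
\begin{equation}\label{deltadx}
 \delta\,\ed x=-(v'+u)\,\ed x-\kappa\,\ed y,\qquad
 \delta\,\ed y=(v'-u)\,\ed y,\qquad\kappa:=xv''+u''.
\end{equation}
By \eqref{Dcoord}, for any function $b(x,y)$,
\begin{equation}\label{Rb}
 R(b\,\ed x)=-(2b_{xy}+2xb_x+3b)\,\ed x-2(\p_y+x)^2b\;\ed y.
\end{equation}

\subsection{A bound on the dimension}

\begin{prop}\label{Bound}
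Suppose that $C_+$ is curved. After shrinking, $\dim\lf\le3$, and if equality
holds then $\lf$ is transitive on $\Sigma$.
\end{prop}

\begin{proof}
Choose the parameter $s$ so that $\xi=\xi_+$ satisfies $\xi'\w\xi''=F$. Then
$\xi'''=k\xi'$ for a function $k$ on $C_+$, which is the equiaffine curvature of
the fibres up to sign.

\emph{Step 1: $k$ is not identically zero.}
Shrink so that $k\ne0$. There are functions $c_1,c_2$ with
\[
 \ed\xi'+\tfrac13\alpha\w\xi'=\ed s\w\xi''+c_1F,\qquad
 \ed\xi''-\tfrac13\alpha\w\xi''=k\,\ed s\w\xi'+c_2F.
\]
The right-hand sides equal $\pi\w\xi''$ and $k\,\pi\w\xi'$ for a unique $1$-form
$\pi$ on $C_+$, namely $\pi=\ed s+c_1\xi'-(c_2/k)\xi''$. The objects
$\xi',\xi'',k,\pi$ do not depend on the origin of $s$ and are unchanged by
shifts. A gauge transformation with $\lambda>0$ multiplies them by
$\lambda^{1/3},\lambda^{-1/3},\lambda^{-4/3},\lambda^{2/3}$, respectively. Hence
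every $X_+$ preserves the coframe
\[
 |k|^{1/4}\xi',\qquad|k|^{-1/4}\xi'',\qquad|k|^{1/2}\pi
\]
of $C_+$, and its restriction to $C_+$ is determined by its value at any one
point. With Lemma~\ref{Inf}, this proves both claims.

The same argument applies if $C_-$ is curved and has nonzero equiaffine
curvature on some open set. After shrinking, we may thus assume that the fibres
of $C_+$ are parabolas, and that those of $C_-$ are all parabolas or all lines.
The directions of the axes of the parabolas, or of the lines, define invariant
line subbundles $L_\pm\subset T^*\Sigma$. Shrinking again, these are either
transverse or equal.

\emph{Step 2: $L_+$ and $L_-$ are transverse.}
Write $F=\eta_+\w\eta_-$ with $\eta_\pm\in L_\pm$. The Lorentzian metric
$\eta_+\eta_-$ is invariant (compare \cite[Section 4.1]{Hu}). Its Killing fields
vanishing at a given point form a space of dimension at most one, so both claims
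follow.

\emph{Step 3: $L_+=L_-$.}
Use the coordinates \eqref{uv}. After a shift and changes of parameter,
\[
 \xi_+=c\,(s\,\ed x+\tfrac12s^2\ed y),\qquad
 \xi_-=\gamma+\tilde c\,(t\,\ed x+\tfrac12t^2\ed y)
 \quad\text{or}\quad\xi_-=\gamma+t\,\ed y.
\]
Here $c,\tilde c$ are nowhere vanishing functions and $\gamma$ is a $1$-form on
$\Sigma$. In the case of lines we set $\tilde c=0$. Write
$\beta=b\,\ed x+b_1\ed y$. Eliminating $Xs$ from $\delta\xi_+=\beta$ by means of
\eqref{deltadx} gives
\[
 b_1=(b-c\kappa)s+\tfrac12\big((3v'+u)c-\bar Xc\big)s^2.
\]
Therefore
\begin{equation}\label{Xc}
 \beta=b\,\ed x,\qquad b=c\kappa,\qquad\bar X\log|c|=3v'+u.
\end{equation}
In the same way, $\delta\xi_-=R\beta$ gives
$R\beta-\delta\gamma=\tilde c\kappa\,\ed x$ for parabolas, and
$R\beta-\delta\gamma\equiv0$ modulo $\ed y$ for lines. Write
$\delta\gamma=\Gamma_1\ed x+\Gamma_2\ed y$. By \eqref{Rb},
\begin{align}
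 2b_{xy}+2xb_x+3b+\tilde c\kappa+\Gamma_1&=0,\label{E1}\\
 2(\p_y+x)^2b+\Gamma_2&=0\qquad\text{if }\tilde c\ne0.\label{E2}
\end{align}
By \eqref{uv} and \eqref{deltadx}, $\Gamma_j$ is a linear differential
expression of order at most $j$ in $(u,v)$.

We claim that, after shrinking, either $\dim\lf\le2$, or else $v$ determines $u$
and satisfies a fixed linear homogeneous ODE with nonvanishing leading
coefficient. Below, dots denote terms of lower order in $v$.
\begin{enumerate}[\bf i.]
\item Suppose $c_x\equiv0$. Then $u=-3v'+(c_y/c)v$ by \eqref{Xc}, so
 $b=-3cv'''+\cdots$ and $b_x=cv''$. If $\tilde c=0$, then \eqref{E1} reads
 $-7cv'''+\cdots=0$. Otherwise \eqref{E2} reads $-6cv^{(5)}+\cdots=0$. Fixing
 $x$ gives the ODE.
\item Otherwise shrink so that $n=c_x/c\ne0$. Differentiating \eqref{Xc} in $x$
 gives $\bar Xn=v'n$. So $m=\log|c/n^3|$ satisfies $\bar Xm=u$, and the forms
 $\ed y/n$ and $\alpha+\ed m$ are invariant. Where $m_x\ne0$ they form a coframe
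 of $\Sigma$, and there $\dim\lf\le2$. If $m=m(y)$, then $u=m'v$, and \eqref{E1}
 reads
 \[
  2\big(c\,(x+m')\big)_x\,v'''+\cdots=0.
 \]
 If this leading coefficient vanished identically, we would have
 $c=c_0(y)/(x+m')$. Then $c/n^3=-c_0(y)(x+m')^2$, contrary to $m_x=0$. So
 shrinking and fixing $x$ gives the ODE.
\end{enumerate}
This proves the claim.

In the second alternative, $X\mapsto v\p_y$ is an injective homomorphism, $\lf$
is finite-dimensional, and no nonzero $v$ vanishes to infinite order. Choose a
basis whose orders of vanishing at some point are $j_1<\dots<j_N$. If $N\ge2$,
the bracket of the last two elements is nonzero and has order $j_{N-1}+j_N-1$.
This is at most $j_N$, so $j_{N-1}\le1$ and $N\le3$.

Finally, the fields $\bar X$ preserve $F$, so
$\iota_{[\bar X,\bar Y]}F=-\ed\big(F(\bar X,\bar Y)\big)$. If $\lf$ were nowhere
transitive, it would therefore be abelian. We have just seen that this fails for
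$N\ge2$. So $\lf$ is transitive after shrinking.
\end{proof}

\subsection{The transitive algebras}

Assume now that $\dim\lf_p=3$ for all $p$. After shrinking, $\dim\lf=3$ and
$\lf$ is transitive on $\Sigma$, and this persists under further shrinking. Fix
$o\in\Sigma$, and let $Y$ span the isotropy algebra at $o$.

\begin{lemma}\label{Algebras}
In suitable coordinates and gauge near $o$, one of the following holds.
\begin{enumerate}[\rm\quad(A)]
\item $\eta$ and $\alpha=\mu\psi$ are as in family $1$, the $\bar X$ are the
 Killing fields of $|\eta|^2$, and $u=\mu\rho$, where
 $\Lcal_{\bar X}\eta=-i\rho\eta$.
\item $\alpha=x\,\ed y$, and $\lf$ consists of the fields \eqref{uv} with
 $v'''=0$ and $u=\mu v'$, for a constant $\mu\ge0$. If $\mu=0$, then $x\ne0$.
\item $\alpha=x\,\ed y$, and $\lf$ consists of the fields \eqref{uv} with $v'=0$
 and $u''=\ell_1u'+\ell_0u$, for constants $\ell_1$ and $\ell_0\ne0$.
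\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphism $\Lcal_{\bar Y}$ of $T_o^*\Sigma$ is traceless, since $F$ is
invariant. It is nonzero. Otherwise $\R Y$ would be an ideal, so $\bar Y$ would
vanish near $o$ by transitivity, contrary to Lemma~\ref{Inf}.

Suppose its eigenvalues are not real. Then $\lf$ preserves a Riemannian metric,
which has constant curvature, and $\lf$ is its full Killing algebra. The metric
is not flat. Indeed, for independent translations $\bar X_1,\bar X_2$,
equations \eqref{InfEq} and \eqref{Cocycle} would give
$u_{[X_1,X_2]}=F(\bar X_1,\bar X_2)\ne0$, whereas $[X_1,X_2]=0$ by
Lemma~\ref{Inf}. Scale the curvature to $\pm1$. By invariance, $F=\mu\,\ed\psi$
for a constant $\mu\ne0$, and we choose the gauge $\alpha=\mu\psi$.
Differentiating $\Lcal_{\bar X}\eta=-i\rho\eta$ gives
$\Lcal_{\bar X}\psi=-\ed\rho$, so $u-\mu\rho$ is constant. Both $u$ and $\rho$
satisfy the first identity in \eqref{Cocycle}. Hence $u-\mu\rho$ vanishes on
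$[\lf,\lf]=\lf$. This is (A).

Suppose the eigenvalues are real. Choose the sign of $Y$ so that $u_Y(o)\ge0$,
and choose an eigenline with nonnegative eigenvalue. It extends to an invariant
line subbundle of $T^*\Sigma$, so \eqref{uv} applies, with $v_Y'(o)\ge0$. By
\eqref{Cocycle} and Lemma~\ref{Inf}, the map $X\mapsto v\p_y+u$ identifies $\lf$
with a Lie algebra of first-order operators containing no nonzero constants.
Such algebras are known (see \cite{KO}); we include the short argument needed
here.

By Lie's classification of finite-dimensional transitive algebras on the line
(see \cite{Olver}), we can choose $y$ so that the functions $v$ are the
polynomials of degree less than $N$, with $N\in\{1,2,3\}$. A gauge
transformation $\lambda(y)$, combined with $x\mapsto x-\lambda'/\lambda$,
preserves $\alpha=x\,\ed y$ and replaces $u$ by $u+v\lambda'/\lambda$. So we may
assume that the operator $\p_y$ lies in $\lf$. The operators with $v=0$ form an
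ideal of dimension $3-N$.

If $N=1$, this ideal is a two-dimensional space of functions, stable under
$\p_y$ and without nonzero constants. This is (C). If $N=2$, it is spanned by an
exponential and is stable under $y\p_y$. It then consists of constants, which is
impossible. If $N=3$, then $\lf$ has a basis $\p_y$, $y\p_y+u_1$,
$y^2\p_y+u_2$. The brackets give $u_1'=0$, $u_2'=2u_1$ and $yu_2'=u_2$. Hence
$u=\mu v'$ with $\mu=u_1$.

In this last case $v_Y=0$ and $xv_Y'+\mu v_Y''=0$ at $o$. If $\mu\ne0$, this
forces $v_Y'(o)\ne0$, and so $\mu=u_Y(o)/v_Y'(o)>0$. If $\mu=0$, transitivity
requires $x\ne0$. This is (B).
\end{proof}

It remains to find $\beta_X$ and the curves. Let $B$ be the endomorphism of
$T_o^*\Sigma$ induced by $\delta_Y$. On this plane, $Y_+$ is the affine vector
field
\begin{equation}\label{Affine}
 \xi\longmapsto\beta_Y(o)-B\xi,
\end{equation}
and $Y_-$ is given by the same formula with $R\beta_Y$ in place of $\beta_Y$.
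Call a linear map $X\mapsto\beta_X$ a \emph{cocycle} if it satisfies the second
identity in \eqref{Cocycle}. The shift by $\gamma$ adds $\delta_X\gamma$ to
$\beta_X$.

\begin{lemma}\label{Shift}
If a cocycle satisfies $\beta_Y(o)\in B(T_o^*\Sigma)$, then there is a $1$-form
$\gamma$ near $o$ with $\beta_X=\delta_X\gamma$ for all $X$. Hence a cocycle is
determined, up to shifts, by the class of $\beta_Y(o)$ in
$\operatorname{coker}B$.
\end{lemma}

\begin{proof}
Any cocycle defines an action $X\mapsto X_+$ on $T^*\Sigma$. By hypothesis,
\eqref{Affine} has a zero. The orbit through this zero is two-dimensional and
projects locally diffeomorphically to $\Sigma$, so it is the graph of a $1$-form
$\gamma$. Invariance of the graph means that $\delta_X\gamma=\beta_X$. For the
last statement, apply this to the difference of two cocycles.
\end{proof}

\subsection{Proof of Theorem~\ref{SymThm}}

(a) The condition $\dim\lf_p\ge4$ is open, so Proposition~\ref{Bound} excludes
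it. In the connected analytic case, shrinking does not change $\dim\lf$.

(c) For each family we take the pairs $(\bar X,u)$ from Lemma~\ref{Algebras}
indicated below, and we set $Xs=Xt=Xr$ as in the last column. The entries
$\delta\eta$ and $\delta\,\ed y$ in rows 2--5 follow from \eqref{deltadx}.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|l|l|l|l}
 &\text{algebra}&\delta\eta&\delta\,\ed y&Xr\\\hline
 1&\text{(A)}&-(\mu+i)\rho\,\eta&&\rho\\
 2&\text{(B)},\ 0<\mu\ne1&-(\mu+1)v'\eta&(1-\mu)v'\,\ed y&v'\\
 3&\text{(B)},\ \mu=1&-2v'\eta&0&v'\\
 4&\text{(B)},\ \mu=0&-v''\,\ed y&v'\,\ed y&v''/x\\
 5&\text{(C)}&-u\eta-\ell_0u\,\ed y&-u\,\ed y&u
\end{array}
\]
In families 1, 2 and 5 this gives $\delta\xi_\pm=0$. In family 3 it gives
$\delta\xi_\pm=\pm v'\ed y$, and $R(v'\ed y)=-v'\ed y$ because $D(v'\ed y)=0$.
In family 4 we have $\delta(x\,\ed y)=0$, so
\[
 \delta\xi_+=v''x^{-2}\ed x,\qquad
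 \delta\xi_-=v''x^{-2}\ed x-2v''\ed y=R(v''x^{-2}\ed x),
\]
the last equality by \eqref{Rb}. In every case \eqref{InfEq} holds once we put
$Xz=uz+h_\beta$. The fields $\bar X$ span $T\Sigma$, and $Yr\ne0$ at $o$ for the
generator $Y$ of the isotropy at any point $o$. So we have three pointwise
independent symmetries. By (a), the cohomogeneity is two.

(b) It suffices to reach one of the data \eqref{Models} after shrinking, because
the argument can be started in any open set. Apply Lemma~\ref{Algebras}. The
algebra is then one of the five in the table above, from which we read off $B$.

In rows 1, 2 and 5, $B$ is invertible. By Lemma~\ref{Shift}, a shift makes
$\beta_X=0$ for all $X$.

In rows 3 and 4, $B$ has rank one. Its cokernel is spanned by the class of
$\ed y$ in row 3 and by that of $\eta$ in row 4. By Lemma~\ref{Shift} and the
cocycles found in (c), a shift makes
\[
 \beta_X=c\,v'\ed y\qquad\text{or}\qquad\beta_X=c\,v''x^{-2}\ed x,
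\]
respectively, for a constant $c$. If $c=0$, the field \eqref{Affine} has constant
direction and vanishes only on a line. It cannot then be tangent to the curved
fibre of $C_+$. So $c\ne0$, and a constant gauge transformation makes $c=1$.

In all rows, the actions $X\mapsto X_\pm$ now agree with those in the proof of
(c). On $T_o^*\Sigma$, the fields $Y_\pm$ vanish only at the origin in rows 1, 2
and 5, and nowhere in rows 3 and 4. After shrinking, $C_\pm$ is therefore an open
part of a three-dimensional orbit. By inspection, every point of $T_o^*\Sigma$
where $Y_\pm\ne0$ lies on the hypersurface given by the formula for $\xi_\pm$ in
\eqref{Models}, for suitable constants $a_\pm,b_\pm$. That hypersurface is
invariant by the computation in (c), so it coincides locally with the orbit.
Finally, the conditions on $a_+,b_+$ in \eqref{Models} express that $C_+$ is
curved. \qed

\begin{example}
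In family 5 take $\ell_1=0$, $\ell_0=1$, $(a_+,b_+)=(1,0)$ and
$(a_-,b_-)=(0,1)$. This gives the equation
\[
 z_{xy}+xz_x+\tfrac12z=(1+\log z_x)\,z_{xx}.
\]
It lies in Case II and has the symmetries $\p_y$ and
$\e^{\pm y}(z\p_z\mp\p_x)$. Its cohomogeneity is two wherever
$z_y+xz\ne z_x\log z_x$.
\end{example}

\end{document}
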